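\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\car}{\mathbf{1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\esp}{{\mathbb E}}
\newcommand{\pro}{{\mathbb P}}
\newcommand{\Lap}{{\mathcal L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\vers}{\operatornamewithlimits{\longrightarrow}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\title[A short proof of asymptotic ergodicity]{A short proof of the
  asymptotic ergodicity of the eigenvalues in the localized phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
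\begin{abstract}
  F.~Klopp proved that the unfolded eigenvalues of a localized random
  operator, seen from a uniformly chosen point, converge to a Poisson
  process for almost every configuration. We give a short,
  self-contained proof of this theorem under the same assumptions. Up to
  a negligible error, the eigenvalue counting measure of a cube is
  bounded from below by a spectral measure of the operator on the whole
  space. As the total masses asymptotically agree, this one-sided bound
  both splits the cube into independent pieces and identifies the
  intensity. Almost sure convergence then follows from the bounded
  differences inequality.
  \vskip.5cm\noindent\textsc{R\'esum\'e.} Nous donnons une
  d\'emonstration courte du th\'eor\`eme de F.~Klopp sur l'ergodicit\'e
  asymptotique des valeurs propres d\'epli\'ees dans le r\'egime
  localis\'e. Elle combine une minoration de la mesure de comptage des
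  valeurs propres avec une in\'egalit\'e de concentration.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
\label{sec:intro}
The basic example is the Anderson model on $\ell^2(\Z^d)$,
\begin{equation*}
  (H_\omega u)_x=\sum_{|y-x|_1=1}u_y+\lambda\,\omega_xu_x,
\end{equation*}
where $\lambda>0$ and the $\omega_x$ are i.i.d.\ random variables with a
bounded density of compact support. Write $N$ for its integrated density
of states, and $(E_k(\omega,\Lambda))_k$ for the eigenvalues of its
periodic restriction to $\Lambda=[-L,L]^d\cap\Z^d$. Freeze $\omega$, draw
$t$ uniformly in $[0,1]$, and look at the unfolded eigenvalues from the
point $t$:
\begin{equation*}
  \Xi(\omega,t,\Lambda)=\sum_k\delta_{|\Lambda|[N(E_k(\omega,\Lambda))-t]}.
\end{equation*}
The following result was conjectured by N.~Minami~\cite{Mi11} and proved
by F.~Klopp.
\begin{Th}[\cite{Kl}]
  \label{thr:anderson}
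  If $\lambda$ is large enough then, for almost every $\omega$, the point
  process $\Xi(\omega,\cdot,\Lambda)$ converges in law, as $L\to+\infty$,
  to the Poisson process of intensity $1$ on $\R$.
\end{Th}
\noindent It is a special case of the main theorem of~\cite{Kl}, stated
below as Theorem~\ref{thr:main}, which covers discrete and continuous
models in any region where localization, a Wegner estimate and a Minami
estimate hold. Our purpose is to give a simpler proof of that theorem.

The proof in~\cite{Kl} rests on three results of Germinet and
Klopp~\cite{GK14}: an approximation of most eigenvalues in a short
interval by i.i.d.\ variables, obtained through localization centers; an
estimate on the law of these variables; and a large deviation bound for
their number. To apply them, the energy interval is cut into many short
pieces, and those on which $N$ is too flat are discarded. A second moment
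computation gives almost sure convergence along a sparse sequence of
cubes, and a further argument treats the intermediate cubes. The scheme
was refined in~\cite{GK13} to reach thinner parts of the spectrum. We know
of no other proof. The Poisson limit theorems of~\cite{Mo,Mi96,KN} and the
recent one of~\cite{Han} are of a different nature: there, the energy is
fixed and the convergence is in law with respect to $\omega$.

The proof below uses no result from~\cite{Kl,GK14,GK13}. It needs no
localization centers, no matching of eigenvalues, no partition of the
energy interval and no subsequence. Localization enters through a single
inequality, Proposition~\ref{pro:lower}.

\section{The result}
\label{sec:result}
Let $H_\omega=H_0+V_\omega$ be a $\Z^d$-ergodic Schr\"odinger operator on
$\mathcal H=\ell^2(\Z^d)$ or $L^2(\R^d)$. As in~\cite{Kl}, $H_0$ is the
Laplacian, possibly with a periodic potential and a magnetic field, and
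the potential $V_\omega$ is almost surely bounded. By ergodicity, the
bound is not random.

\subsection{The setting and the assumptions}
\label{sec:setting}
For $L\in\N$, let $\Lambda_L=[-L/2,L/2]^d$, taken in $\Z^d$ or in $\R^d$.
A cube is a set $\Lambda=\gamma+\Lambda_L$ with $\gamma\in\Z^d$. Its
cardinality or volume is $|\Lambda|$, and $H_\omega(\Lambda)$ is the
periodic restriction of $H_\omega$ to it. Distances are measured in the
maximum norm. For $x\in\Z^d$, $\chi_x$ is the indicator function of the
site $x$, or of the unit cube centered at $x$. The Hilbert--Schmidt norm
is written $\|\cdot\|_2$.

We use two families of random measures on the energy axis. For a cube
$\Lambda$ and a finite set $D\subset\Z^d$, put
\begin{equation*}
  \mu_\Lambda(K)=\tr\car_K(H_\omega(\Lambda))\quad\text{and}\quad
  m_D(K)=\sum_{x\in D}\|\car_K(H_\omega)\chi_x\|_2^2 .
\end{equation*}
The following facts are classical and unrelated to localization
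(see~\cite{PF,Ki,Si}, and~\cite{HLMW} for magnetic fields). For every
compact interval $J$, there is a non random $C$ such that
\begin{equation}
  \label{eq:trace}
  \mu_\Lambda(J)\leq C|\Lambda|\quad\text{and}\quad
  \|\car_J(H_\omega)\chi_x\|_2\leq C
\end{equation}
for all $\Lambda$ and $x$. Moreover, if $N$ is the integrated density of
states and $|N(K)|$ denotes the mass of $K$ under $dN$, then
\begin{equation}
  \label{eq:ids}
  \frac{\mu_{\Lambda_L}}{|\Lambda_L|}\vers_{L\to+\infty}dN
  \ \text{ vaguely, almost surely,}\quad\text{and}\quad
  \esp\,m_D(K)=\#D\,|N(K)|.
\end{equation}

Fix a bounded open set $I\subset\R$. The four assumptions are those
of~\cite{Kl}.
\begin{description}
\item[(IAD)] For some $R_0>0$, the operators $H_\omega(\Lambda)$ and
  $H_\omega(\Lambda')$ are independent whenever the cubes $\Lambda$ and
  $\Lambda'$ are at a distance larger than $R_0$.
\item[(W)] For some $C>0$, all cubes $\Lambda$ and all intervals
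  $K\subset I$,
  \begin{equation*}
    \esp\,\mu_\Lambda(K)\leq C|K|\,|\Lambda|.
  \end{equation*}
\item[(M)] For some $C,\rho>0$, all cubes $\Lambda$ and all intervals
  $K\subset I$,
  \begin{equation*}
    \esp\big[\mu_\Lambda(K)(\mu_\Lambda(K)-1)\big]\leq
    C(|K|\,|\Lambda|)^{1+\rho}.
  \end{equation*}
\item[(Loc)] For every $\xi\in(0,1)$,
  \begin{equation*}
    \sup_{L}\ \sup_{\substack{\supp f\subset I\\|f|\leq1}}\
    \sum_{\gamma\in\Z^d}e^{|\gamma|^\xi}\,
    \esp\,\|\chi_0f(H_\omega(\Lambda_L))\chi_\gamma\|_2<+\infty.
  \end{equation*}
\end{description}
By (W), \eqref{eq:ids} and Fatou's lemma, $|N(K)|\leq C|K|$ for every
interval $K\subset I$.

\subsection{The main theorem}
\label{sec:main}
Let $J=[a,b]\subset I$ satisfy $|N(J)|>0$. Set
\begin{equation*}
  N_J(E)=\frac{N(E)-N(a)}{|N(J)|}\quad\text{and}\quad
  \Xi_J(\omega,t,\Lambda)=\sum_{E_k(\omega,\Lambda)\in J}
  \delta_{|N(J)||\Lambda|[N_J(E_k(\omega,\Lambda))-t]},
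\end{equation*}
where the $E_k(\omega,\Lambda)$ are the eigenvalues of
$H_\omega(\Lambda)$, counted with multiplicity.
\begin{Th}[{\cite[Theorem 1.1]{Kl}}]
  \label{thr:main}
  Suppose that (IAD), (W), (M) and (Loc) are satisfied, and let $t$ be
  uniformly distributed in $[0,1]$. For almost every $\omega$, the point
  process $\Xi_J(\omega,\cdot,\Lambda_L)$ converges in law, as
  $L\to+\infty$, to the Poisson process of intensity $1$ on $\R$.
\end{Th}
\noindent For the Anderson model at large coupling, the assumptions hold
for every $I$ (see~\cite{Mi96,AW}). Taking for $J$ an interval that
contains the spectra of all the $H_\omega(\Lambda)$, one gets
Theorem~\ref{thr:anderson}.
\begin{Rem}
  \label{rem:used}
  We use (M) and (Loc) only inside $J$, and (Loc) only for $\xi=1/2$.
  Assumption (W) serves only to ensure that $N$ is Lipschitz continuous on
  $J$ and has no jump at $a$ or $b$. The paper~\cite{Kl} also contains
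  consequences and variants of Theorem~\ref{thr:main}, for instance on
  shrinking energy intervals; we do not discuss them.
\end{Rem}

\subsection{Outline of the paper}
\label{sec:outline}
In section~\ref{sec:lower}, we show that $m_D$ is essentially a lower
bound for $\mu_\Lambda$ when $D$ lies well inside $\Lambda$, down to
energy scales much smaller than the level spacing. The argument is the one
behind the $\sin\theta$ theorem of Davis and Kahan~\cite{DK}, carried out
in expectation. The measures $m_D$ were used for local statistics by
Killip and Nakano~\cite{KN}, and the expectations of $\mu_\Lambda$ and
$m_D$ are compared in~\cite{GK14,GK13}.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thr:main}.
Following Minami~\cite{Mi96}, we fill $\Lambda$ with independent smaller
cubes; let $\sigma$ be the sum of their counting measures. One and the
same $m_D$ bounds both $\mu_\Lambda$ and $\sigma$ from below, and the
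three measures give asymptotically the same mass to $J$. As in Scheff\'e's
lemma~\cite{Sc}, they are therefore close on average over $t$. This
replaces $\mu_\Lambda$ with $\sigma$. It also gives the intensity of
$\sigma$, since $\esp\,m_D$ is exactly a multiple of $dN$. The mean of the
Laplace functional of $\sigma$ is then computed from (M) as
in~\cite{Mi96}. Finally, after averaging over $t$, one eigenvalue changes
this functional by only $O(|\Lambda|^{-1})$, so McDiarmid's
inequality~\cite{McD} applies. A similar use of that inequality, for the
global spectral distribution of random matrices, is found in~\cite{GL}.

From now on, $J$ is fixed. The letter $C$ stands for constants that depend
only on the model, on $J$ and, in section~\ref{sec:proof}, on the test
function. We write $H$ and $H(\Lambda)$ for $H_\omega$ and
$H_\omega(\Lambda)$.

\section{A lower bound on eigenvalue counts in the localized regime}
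\label{sec:lower}

\subsection{Cutting off near the boundary}
\label{sec:cutoff}
For a cube $\Lambda$, let $\Gamma=\{y;\ \dist(y,\Lambda^c)\leq4\}$. Choose
a function $0\leq\theta\leq1$ equal to $0$ where
$\dist(y,\Lambda^c)\leq2$ and to $1$ where $\dist(y,\Lambda^c)\geq3$. In
the continuous case, take $\theta$ smooth, with derivatives bounded
independently of $\Lambda$. If $\psi$ is in the domain of $H$, then
$\theta\psi$ is in that of $H(\Lambda)$, and
\begin{equation}
  \label{eq:cutoff}
  H(\Lambda)\theta\psi=\theta H\psi+[H,\theta]\psi,\qquad
  \|[H,\theta]\psi\|\leq
  C\big(\|\car_\Gamma\psi\|+\|\car_\Gamma H\psi\|\big).
\end{equation}
On the lattice, this is immediate. In the continuum, it is the usual
interior estimate. Indeed, write $H=P^2+W$ with $P=-i\nabla-A$, so that
$[H,\theta]=-2i\nabla\theta\cdot P-\Delta\theta$. Let $\zeta$ be a smooth
cutoff supported in $\Gamma$ and equal to $1$ near $\supp\nabla\theta$.
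The identity
\begin{equation*}
  \|P(\zeta\psi)\|^2+\langle\zeta\psi,W\zeta\psi\rangle
  =\operatorname{Re}\langle\zeta\psi,\zeta H\psi\rangle
  +\|\psi\nabla\zeta\|^2
\end{equation*}
gives the required bound for $P\psi$ on $\supp\nabla\theta$.

\subsection{Localization for the operator on the whole space}
\label{sec:whole}
We first let $L$ tend to infinity in (Loc).
\begin{Le}
  \label{le:loc}
  Assume (Loc). Let $f:\R\to[-1,1]$ be continuous and supported in $J$.
  For $x\in\Z^d$, $r\geq0$ and any Borel set $G$ with $\dist(x,G)\geq r$,
  \begin{equation*}
    \esp\,\|\car_Gf(H)\chi_x\|_2\leq Ce^{-\sqrt r}.
  \end{equation*}
\end{Le}
\begin{proof}
  In this proof, $\Lambda=\Lambda_L$ and $H(\Lambda)$ is extended by $0$
  to $\mathcal H$. Let $z\notin\R$, $g\in\mathcal H$ and
  $\psi=(H-z)^{-1}g$. When $L\to+\infty$, $\car_\Gamma\to0$ and
  $\theta\to1$ strongly, so~\eqref{eq:cutoff} gives
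  $(H(\Lambda)-z)\theta\psi\to g$. Hence $(H(\Lambda)-z)^{-1}g\to\psi$.
  Strong convergence of the resolvents implies that
  $f(H(\Lambda))\to f(H)$ strongly~\cite[Theorem VIII.20]{RS}. The norm
  $\|\cdot\|_2$ is invariant under adjoints and lower semicontinuous under
  strong limits. Thus (Loc) and Fatou's lemma yield
  \begin{equation*}
    \sum_{\gamma\in\Z^d}e^{\sqrt{|\gamma|}}\,
    \esp\,\|\chi_\gamma f(H)\chi_0\|_2\leq C.
  \end{equation*}
  By stationarity we may take $x=0$. It remains to cover $G$ with the unit
  cubes whose centers satisfy $|\gamma|\geq r-1$.
\end{proof}

\subsection{The lower bound}
\label{sec:bound}
For an interval $K$ and $\eta>0$, define the smaller, possibly empty,
interval
\begin{equation*}
  K^\eta=\{E;\ [E-2\eta,E+2\eta]\subset K\}.
\end{equation*}
With $s_+=\max(s,0)$, one has
\begin{Pro}
  \label{pro:lower}
  Assume (Loc). Let $\Lambda$ be a cube and let $D\subset\Z^d$ satisfy
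  $\dist(D,\Lambda^c)\geq r\geq4$. For every interval $K\subset J$ and
  every $\eta\in(0,1]$,
  \begin{equation*}
    \esp\big(m_D(K^\eta)-\mu_\Lambda(K)\big)_+\leq
    C\,\#D\;\eta^{-1}e^{-\sqrt r}.
  \end{equation*}
\end{Pro}
\begin{proof}
  We may assume $K^\eta\neq\emptyset$. The endpoints of $K$ are then
  $c\pm(w+\eta)$ for some $c\in\R$ and $w\geq\eta$, and
  $K^\eta\subset[c-w+\eta,c+w-\eta]$. Let $Q$ be the orthogonal projector
  of $\mathcal H$ onto the span of the eigenfunctions of $H(\Lambda)$ with
  eigenvalue in $K$. Its rank is $\mu_\Lambda(K)$. By the spectral
  theorem, for $v$ in the domain of $H(\Lambda)$,
  \begin{equation}
    \label{eq:gap}
    (w+\eta)\|(1-Q)v\|\leq\|(1-Q)(H(\Lambda)-c)v\|.
  \end{equation}
  Let $\mathcal F$ be the set of continuous functions $f:\R\to[-1,1]$
  supported in $[c-w,c+w]$. Fix $x\in D$ and put
  \begin{equation*}
    S=\sup_{f\in\mathcal F}\esp\,\|(1-Q)\theta f(H)\chi_x\|_2,
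  \end{equation*}
  which is finite by~\eqref{eq:trace}. If $f\in\mathcal F$, the function
  $\tilde f(E)=w^{-1}(E-c)f(E)$ is again in $\mathcal F$, and
  \begin{equation*}
    (H(\Lambda)-c)\,\theta f(H)\chi_x
    =w\,\theta\tilde f(H)\chi_x+[H,\theta]f(H)\chi_x .
  \end{equation*}
  We have $\dist(x,\Gamma)\geq r-4$. So~\eqref{eq:cutoff} and
  Lemma~\ref{le:loc}, applied to $f$ and to a fixed multiple of
  $E\mapsto Ef(E)$, show that
  $\esp\,\|[H,\theta]f(H)\chi_x\|_2\leq Ce^{-\sqrt r}$. With~\eqref{eq:gap},
  we obtain
  \begin{equation*}
    (w+\eta)S\leq wS+Ce^{-\sqrt r},\quad\text{that is,}\quad
    S\leq C\eta^{-1}e^{-\sqrt r}.
  \end{equation*}
  As $0\leq1-\theta\leq\car_\Gamma$, Lemma~\ref{le:loc} allows us to
  remove $\theta$:
  \begin{equation}
    \label{eq:leak}
    \esp\,\|(1-Q)f(H)\chi_x\|_2\leq C\eta^{-1}e^{-\sqrt r}
    \quad\text{for }f\in\mathcal F,\ x\in D.
  \end{equation}
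  Now choose $f\in\mathcal F$ equal to $1$ on $K^\eta$, and let
  $\chi_D=\sum_{x\in D}\chi_x$. Then
  \begin{equation*}
    m_D(K^\eta)\leq\|f(H)\chi_D\|_2^2
    =\|Qf(H)\chi_D\|_2^2+\sum_{x\in D}\|(1-Q)f(H)\chi_x\|_2^2 .
  \end{equation*}
  Since $f(H)\chi_D$ is a contraction, the first term on the right is at
  most $\|Q\|_2^2=\mu_\Lambda(K)$. By~\eqref{eq:trace}, each term of the
  sum is at most $C\|(1-Q)f(H)\chi_x\|_2$, and~\eqref{eq:leak} concludes
  the proof.
\end{proof}

\section{The proof of Theorem~\ref{thr:main}}
\label{sec:proof}
In this section, $\Lambda=\Lambda_L$, $T=|N(J)||\Lambda|$, and limits are
taken as $L\to+\infty$. A step function is a finite linear combination of
indicator functions of bounded intervals $[u,v)$. For a measure $\mu$
finite on $J$ and a bounded, compactly supported Borel function
$\varphi\geq0$, put
\begin{equation*}
  \langle\mu,\varphi\rangle_t=\int_J\varphi\big(T[N_J(E)-t]\big)\,d\mu(E)
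  \quad\text{and}\quad
  \Lap(\mu,\varphi)=\int_0^1e^{-\langle\mu,\varphi\rangle_t}dt .
\end{equation*}
Thus $\Lap(\mu_\Lambda,\cdot)$ is the Laplace functional of
$\Xi_J(\omega,\cdot,\Lambda)$. Fubini's theorem gives an identity that we
use repeatedly:
\begin{equation}
  \label{eq:fubini}
  \int_\R\langle\mu,\varphi\rangle_t\,dt=\frac{\mu(J)}T\int_\R\varphi .
\end{equation}
We shall prove
\begin{Th}
  \label{thr:laplace}
  Under the assumptions of Theorem~\ref{thr:main}, for every step function
  $\varphi\geq0$, almost surely,
  \begin{equation}
    \label{eq:laplace}
    \Lap(\mu_\Lambda,\varphi)\longrightarrow
    \exp\Big(-\int_\R(1-e^{-\varphi})\Big).
  \end{equation}
\end{Th}
\noindent This implies Theorem~\ref{thr:main}. Indeed, almost surely,
\eqref{eq:laplace} holds for all the non negative step functions with
rational values and jump points. Any continuous, compactly supported
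$\varphi\geq0$ lies between two of them that are arbitrarily close in
$L^1$. Both sides of~\eqref{eq:laplace} are monotone in $\varphi$, and the
right hand side is continuous in $L^1$. So, on the same event,
\eqref{eq:laplace} holds for all such $\varphi$. This is equivalent to
convergence in law to the Poisson process of intensity
$1$~\cite[Propositions 3.6 and 3.19]{Re}.

\subsection{Reduction to independent cubes}
\label{sec:reduction}
Fix an integer $R>R_0$ and let $\ell=\lfloor\sqrt L\rfloor$. Let
$B_1,\dots,B_n$ be those of the cubes $\gamma+\Lambda_\ell$,
$\gamma\in(\ell+R)\Z^d$, that are contained in $\Lambda$. Then
\begin{equation}
  \label{eq:scales}
  n\sim L^{d/2},\qquad n|\Lambda_\ell|\leq|\Lambda|,\qquad
  n|\Lambda_\ell|\sim|\Lambda|.
\end{equation}
The measures $\mu_{B_j}$ all have the law of $\mu_{\Lambda_\ell}$, and
they are jointly independent. To see this, note that any family of at
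least two of the $B_j$ is split into two non empty parts by a slab of
width $R$ orthogonal to a coordinate axis. These parts lie in two cubes at
distance at least $R$, on which the restrictions of $V_\omega$ are
independent by (IAD). One concludes by induction. Define
\begin{equation*}
  \sigma=\sum_{j=1}^n\mu_{B_j}.
\end{equation*}
From~\eqref{eq:trace}, \eqref{eq:ids}, \eqref{eq:scales} and dominated
convergence, we get
\begin{equation}
  \label{eq:mass}
  \mu_\Lambda(J)/T\to1\ \text{ almost surely}\quad\text{and}\quad
  \esp\,\sigma(J)/T\to1 .
\end{equation}
In the next three lemmas, $\varphi\geq0$ is a step function.
\begin{Le}
  \label{le:conc}
  Almost surely, $\sigma(J)/T\to1$ and
  $\Lap(\sigma,\varphi)-\esp\,\Lap(\sigma,\varphi)\to0$.
\end{Le}
\begin{Le}
  \label{le:L1}
  One has
  \begin{gather}
    \label{eq:decouple}
    \int_0^1\big|\langle\mu_\Lambda,\varphi\rangle_t
    -\langle\sigma,\varphi\rangle_t\big|\,dt\to0
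    \quad\text{almost surely},\\
    \label{eq:intensity}
    \int_0^1\Big|\esp\langle\sigma,\varphi\rangle_t
    -\int_\R\varphi\,\Big|\,dt\to0 .
  \end{gather}
\end{Le}
\begin{Le}
  \label{le:mean}
  One has $\esp\,\Lap(\sigma,\varphi)\to
  \exp\big(-\int_\R(1-e^{-\varphi})\big)$.
\end{Le}
\noindent As $s\mapsto e^{-s}$ is $1$-Lipschitz on $[0,+\infty)$,
\eqref{eq:decouple} shows that
$\Lap(\mu_\Lambda,\varphi)-\Lap(\sigma,\varphi)\to0$ almost surely.
Together with Lemmas~\ref{le:conc} and~\ref{le:mean}, this proves
Theorem~\ref{thr:laplace}. It remains to prove the lemmas.

\subsection{The proof of Lemma~\ref{le:conc}}
\label{sec:conc}
We recall the bounded differences inequality~\cite[Lemma 1.2]{McD}. If a
function $F$ of $n$ independent random variables changes by at most $c$
when any one of them is modified, then, for $\varepsilon>0$,
\begin{equation*}
  \pro(|F-\esp F|\geq\varepsilon)\leq2e^{-2\varepsilon^2/(nc^2)}.
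\end{equation*}
Our variables are the restrictions of the $\mu_{B_j}$ to $J$.
By~\eqref{eq:trace} and~\eqref{eq:scales}, they take their values among
the measures of mass at most $CT/n$. Replace $\mu_{B_j}$ with another such
measure $\mu'$. Then $\sigma(J)/T$ changes by at most $C/n$ and,
by~\eqref{eq:fubini}, $\Lap(\sigma,\varphi)$ changes by at most
\begin{equation*}
  \int_\R\langle\mu_{B_j}+\mu',\varphi\rangle_t\,dt\leq\frac Cn .
\end{equation*}
So each of these two quantities deviates from its mean by $\varepsilon$ or
more with probability at most $2e^{-\varepsilon^2n/C}$. As
$n\sim L^{d/2}$, this is summable over $L\in\N$. The Borel--Cantelli lemma
and~\eqref{eq:mass} give the result.\qed

\subsection{The proof of Lemma~\ref{le:L1}}
\label{sec:L1}
By linearity, we may assume that $\varphi=\car_U$ with $U=[u,v)$, $u<v$.
Then $\langle\mu,\varphi\rangle_t=\mu(K_t)$, where
\begin{equation}
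  \label{eq:Kt}
  K_t=\{E\in J;\ T[N_J(E)-t]\in U\}.
\end{equation}
The set $K_t$ is a non random interval. For $L$ large, it is empty unless
$t\in[-1,2]$. Put
\begin{equation*}
  \eta=T^{-2},\qquad
  D_j=\{x\in\Z^d;\ \dist(x,B_j^c)\geq L^{1/4}\},\qquad
  D=\bigcup_{j=1}^nD_j .
\end{equation*}
Since $L^{1/4}=o(\ell)$, we have $\#D\sim|\Lambda|$. Let $\mu$ stand for
either $\mu_\Lambda$ or $\sigma$, and set
\begin{equation*}
  X(t)=\mu(K_t)\quad\text{and}\quad Z(t)=m_D(K_t^\eta).
\end{equation*}
The function $Z$ is the same for both choices of $\mu$.

\smallskip\noindent\emph{Step 1: $X$ essentially dominates $Z$.} If
$\mu=\mu_\Lambda$, apply Proposition~\ref{pro:lower} to $(\Lambda,D)$. If
$\mu=\sigma$, apply it to each $(B_j,D_j)$ and sum over $j$. In both
cases, for $L$ large and all $t$,
\begin{equation}
  \label{eq:dom}
  \esp\big(Z(t)-X(t)\big)_+\leq C|\Lambda|^3e^{-L^{1/8}}.
\end{equation}
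Integrating over $t\in[-1,2]$ and summing over $L$, we see that
\begin{equation}
  \label{eq:domas}
  \int_\R(Z-X)_+\,dt\to0\quad\text{almost surely}.
\end{equation}

\smallskip\noindent\emph{Step 2: the integrals of $X$ and $Z$.}
By~\eqref{eq:fubini}, \eqref{eq:mass} and Lemma~\ref{le:conc},
\begin{equation}
  \label{eq:intX}
  \int_\R X\,dt=|U|\,\frac{\mu(J)}T\to|U|\quad\text{almost surely}.
\end{equation}
Let $E\in J^\eta$. As $N_J$ is monotone, $E\in K_t^\eta$ if and only if
$t$ lies in both intervals $N_J(E\pm2\eta)-U/T$. They have length $|U|/T$
and, $N$ being Lipschitz continuous on $J$, they differ by a translation
of at most $C\eta$. Fubini's theorem gives
\begin{equation*}
  \int_\R Z\,dt\geq\Big(|U|-\frac CT\Big)\frac{m_D(J^\eta)}T .
\end{equation*}
Fix $\delta>0$. The field $x\mapsto m_{\{x\}}(J^\delta)$ is stationary,
ergodic and, by~\eqref{eq:trace}, bounded. By the ergodic theorem, its
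average over $\Lambda\cap\Z^d$ converges almost surely to its expectation
$|N(J^\delta)|$. As $D$ omits only $o(|\Lambda|)$ points of
$\Lambda\cap\Z^d$, we get $m_D(J^\delta)/T\to|N(J^\delta)|/|N(J)|$ almost
surely. Now $J^\delta\subset J^\eta$ for $L$ large. Letting $\delta\to0$
along a sequence, we obtain
\begin{equation}
  \label{eq:intZ}
  \liminf\int_\R Z\,dt\geq|U|\quad\text{almost surely}.
\end{equation}

\smallskip\noindent\emph{Step 3: proof of~\eqref{eq:decouple}.} Integrate
the identity
\begin{equation}
  \label{eq:scheffe}
  |X-Z|=X-Z+2(Z-X)_+ .
\end{equation}
By~\eqref{eq:domas}, \eqref{eq:intX} and~\eqref{eq:intZ},
$\int_\R|X-Z|\,dt\to0$ almost surely. This holds for $\mu=\mu_\Lambda$ and
for $\mu=\sigma$, so~\eqref{eq:decouple} follows from the triangle
inequality.

\smallskip\noindent\emph{Step 4: proof of~\eqref{eq:intensity}.} Take
$\mu=\sigma$ and fix $t\in(0,1)$. For $L$ large, $t+U/T\subset[0,1]$ and
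therefore, $N$ being continuous, $|N(K_t)|=|U|/|\Lambda|$. Moreover
$|N(K_t\setminus K_t^\eta)|\leq C\eta$. By~\eqref{eq:ids},
\begin{equation*}
  \esp Z(t)=\#D\,|N(K_t^\eta)|\to|U|.
\end{equation*}
With~\eqref{eq:dom}, this shows that $(|U|-\esp X(t))_+\to0$. Now
apply~\eqref{eq:scheffe} to $\esp X$ and $|U|$, and
use~\eqref{eq:fubini}:
\begin{equation*}
  \int_0^1\big|\esp X-|U|\big|\,dt\leq
  |U|\Big(\frac{\esp\,\sigma(J)}T-1\Big)
  +2\int_0^1\big(|U|-\esp X\big)_+dt .
\end{equation*}
The right hand side tends to $0$ by~\eqref{eq:mass} and dominated
convergence.\qed

\subsection{The proof of Lemma~\ref{le:mean}}
\label{sec:mean}
The function $h=1-e^{-\varphi}$ is again a step function. As the
$\mu_{B_j}$ are i.i.d.,
\begin{equation}
  \label{eq:product}
  \esp\,\Lap(\sigma,\varphi)=\int_0^1(1-p(t))^n\,dt,\quad\text{where}\quad
  p(t)=\esp\big(1-e^{-\langle\mu_{B_1},\varphi\rangle_t}\big).
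\end{equation}
Let $U$ be a bounded interval containing $\supp\varphi$, define $K_t$
by~\eqref{eq:Kt}, and let $k=\mu_{B_1}(K_t)$. The numbers
$1-e^{-\langle\mu_{B_1},\varphi\rangle_t}$ and
$\langle\mu_{B_1},h\rangle_t$ both lie in $[0,k]$, and they are equal when
$k\leq1$. Hence they differ by at most $k(k-1)$. By (M)
and~\eqref{eq:scales},
\begin{equation}
  \label{eq:minami}
  \big|np(t)-\esp\langle\sigma,h\rangle_t\big|
  \leq Cn\big(|K_t||\Lambda_\ell|\big)^{1+\rho}
  \leq Cn^{-\rho}\big(|K_t||\Lambda|\big)^{1+\rho}.
\end{equation}
The interval $K_t$ may be long where $N$ is flat, but this happens for few
values of $t$. Indeed, \eqref{eq:fubini} applied to the Lebesgue measure
gives
\begin{equation*}
  \int_\R|K_t||\Lambda|\,dt=\frac{|U|\,|J|}{|N(J)|},
\end{equation*}
which does not depend on $L$. As $n\to+\infty$, Markov's inequality shows
that the right hand side of~\eqref{eq:minami} tends to $0$ in measure on
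$[0,1]$. Combining this with~\eqref{eq:intensity} for $h$, we find that
$np(t)\to\int_\R h$ in measure. Thus $(1-p(t))^n\to\exp(-\int_\R h)$ in
measure, and bounded convergence in~\eqref{eq:product} proves
Lemma~\ref{le:mean}. Theorems~\ref{thr:laplace} and~\ref{thr:main}
follow.\qed

\end{document}
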